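# Exactly when polynomial samplings can be combined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Greiner proved that polynomial equality-matching samplings of two theories yield one for their union, provided that neither theory has pp-algebraicity. We weaken both hypotheses as far as possible. The first theory may have any disintegrated algebraic closure in which closures of points have bounded size. The second may have boundedly many algebraic constants. We then prove that each condition is necessary for a theory to combine with all theories satisfying the other. Each condition is detected by a single test theory. For ω-categorical theories, the order of the rationals detects the first.

## 1. Introduction

Signatures are finite and relational, and theories in a union have disjoint signatures. All theories are consistent and have only infinite models. The last condition is automatic under the hypothesis of Bodirsky and Greiner.

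A *sampling* for T is a sequence (Lₙ) of finite sets of finite structures, called *samples*, with the following property. A conjunction of atomic formulas in at most n variables is satisfiable in a model of T if and only if it is satisfiable in a member of Lₙ. The sampling is *equality-matching* if this remains true when disequalities are allowed. Its size is |Lₙ| = ∑_{B∈Lₙ} |B|. We call T *samplable* if it has an equality-matching sampling of polynomial size.

### Previous results

Sampling was introduced in [BMT] to reduce infinite-domain constraint satisfaction problems to finite ones. A theory has *no pp-algebraicity* if, in each of its models, every set defined by a primitive positive (pp) formula with parameters is infinite or consists of parameters.

**Theorem (Bodirsky–Greiner [BG, Theorem 3.8]).** If T₁ and T₂ have no pp-algebraicity and have equality-matching samplings (Oₙ) and (Pₙ), then T₁∪T₂ has an equality-matching sampling of size |Oₙ||Pₙ|. Polynomial-time computability is preserved.

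They also treat the case where one theory is definable from equality. They show that successor combined with two colours needs exponential samples, whereas two perfect matchings do not [BG, 3.10–3.12]. Their results do not determine which kinds of algebraicity are harmless.

To my knowledge, this is still the best general combination theorem for samplings. Later work applies sampling to particular classes of templates [Mo, BGr]. The sharpness of combination theorems for *decidability* is studied in [PTZ], and our notion of sharpness is analogous.

### New results

A *copy* of A in M is an injective homomorphism A→M. Let K^∞(T) be the class of structures with a copy in a model of T, and let K(T) be the class of its finite members.

For finite S⊆M, let acl(S) be the set of points with finite orbit under the pointwise stabiliser of S in Aut(M). Call M *disintegrated* if acl(S) = ⋃_{v∈S} acl(v) for all nonempty finite S.

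**Definition.**

- T is *d-unary* if every A∈K(T) has a copy in a disintegrated M∈K^∞(T) with |acl(v)| ≤ d for all v. It is *boundedly unary* if it is d-unary for some d.
- T is *e-free* if every A∈K(T) has a copy in some M∈K^∞(T) that has a subset Z with |Z| ≤ e and acl(S)⊆S∪Z for all finite S. It is *almost free* if it is e-free for some e.

A theory without pp-algebraicity is 0-free (Lemma 6), and hence 1-unary.

**Theorem 1 (combination).** Let T₁ and T₂ be samplable. If T₁ is boundedly unary and T₂ is almost free, then T₁∪T₂ is samplable. If the given samplings are computable in polynomial time and T₂ is 0-free or complete, then the new sampling is computable in polynomial time.

The converse uses two fixed theories. Let Mat be the theory of an infinite perfect matching. Partition ℚ into dense sets Q₀,Q₁,…, called *levels*, and put

T\* = Th(ℚ; <, Q₀, ⋃ᵢ Qᵢ×Qᵢ₊₁).

**Theorem 2 (both hypotheses are exact).** Let T be samplable.

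**(A)** The following are equivalent.

1. T is boundedly unary.
2. T∪T′ is samplable for every samplable T′ without pp-algebraicity.
3. T∪T\* has a polynomial sampling.

**(B)** The following are equivalent.

1. T is almost free.
2. T∪T′ is samplable for every samplable, boundedly unary T′.
3. T∪Mat∪T\* has a polynomial sampling.

The samplings in the two conditions (3) need not be equality-matching. The theory T need not be complete, and samples need not map to models.

**Corollary 3.** Let 𝔄 be a countably infinite ω-categorical structure whose theory T is samplable. The conditions in (A) are equivalent to each of the following.

4. T∪Th(ℚ;<) has a polynomial sampling.
5. The model-complete core of (𝔄,≠) is disintegrated.

The product bound of [BG] also extends, with the best possible exponent.

**Theorem 4.** Let T₁ be d-unary and T₂ be 0-free, with equality-matching samplings (Oₙ) and (Pₙ). Suppose that all samples for T₁ lie in K(T₁), or that T₁ is 0-free. Then T₁∪T₂ has an equality-matching sampling of size at most |Oₙ||Pₙ|^d. For all d,j ≥ 1 there are such theories with |Oₙ| = dn and |Pₙ| = n^j for which every sampling of the union has size at least n^{jd−o(1)}.

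We do not classify individual pairs outside the scope of Theorem 1, such as two matchings.

## 2. Preliminaries

By compactness, M∈K^∞(T) if and only if all finite substructures of M lie in K(T). Thus K^∞(T) is an elementary class and is closed under direct limits along copies. It is also closed under adding isolated points.

**Lemma 5.**

(a) (Lₙ) is an equality-matching sampling for T if and only if, for every n:

- *(soundness)* every substructure with at most n elements of a member of Lₙ lies in K(T);
- *(completeness)* every A∈K(T) with at most n elements has a copy in a member of Lₙ.

(b) A finite structure lies in K(T₁∪T₂) if and only if its two reducts lie in K(T₁) and K(T₂).

*Proof.* (a) Copies preserve atoms and disequalities. Moreover, the copies of A are exactly the solutions of its *diagram* δ_A, the conjunction of all atoms and disequalities true in A.

(b) Take copies of the two reducts in countably infinite models. Identify these models by a bijection that matches the copies. The converse is immediate. ∎

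We use the standard fact that acl is a closure operator. We also use **Neumann's lemma** [Ho, §4.2]: if S,D,F⊆M are finite and D∩acl(S) = ∅, then some automorphism g fixing S pointwise satisfies g(D)∩F = ∅.

For a map π:V→A, the *pullback* π\*A has domain V. A tuple belongs to one of its relations if π is injective on the set of entries of the tuple and the image tuple belongs to the corresponding relation of A.

Call Z⊆A an *anchor* of A if π\*A∈K(T) whenever V is finite and each point of Z has at most one preimage. Anchors restrict along copies: if f:A′→A is a copy and Z is an anchor of A, then f⁻¹(Z) is an anchor of A′.

The next lemma isolates the cloning argument of [BG].

**Lemma 6.** T is e-free if and only if every A∈K(T) has an anchor of size at most e. A theory without pp-algebraicity is 0-free.

*Proof.* Let f:A→M be a copy, with M and Z as in the definition of e-free. Let π:V→A be a map from a finite set, with at most one preimage for each point of f⁻¹(Z). We may assume that π is onto. By induction on |V| we find a copy of π\*A in M that sends the points over A∖f⁻¹(Z) outside Z.

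If π is bijective, use fπ. Otherwise let π(x) = π(x′) with x≠x′, and take such a copy g on V∖{x′}. The point g(x) has infinitely many conjugates over g(V∖{x,x′}). Send x′ to an unused conjugate outside Z. This gives a copy, because no related tuple contains both x and x′. So f⁻¹(Z) is an anchor.

If T has no pp-algebraicity, the same induction works in a model of T with Z = ∅. Instead of conjugates, use the infinitely many solutions of the conjunction of the atoms that g(x) satisfies over g(V∖{x,x′}).

Conversely, let Z be an anchor of A. Pull back A along a map with singleton fibres over Z and infinite fibres elsewhere. The result lies in K^∞(T) and contains a copy of A. Permutations within fibres are automorphisms, so acl(S)⊆S∪Z. ∎

## 3. Proof of Theorem 1

We keep the samples of T₁ unchanged and pull back the relations of T₂ along hash functions. As in colour-coding [AYZ], we show that a random function succeeds and then use all functions from a small family.

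### Blow-ups

Let M be disintegrated, with every acl(v) finite. Let A be a finite substructure, let I⊆A∖acl(∅), and let Ω be a nonempty finite set. Put I_v = I∩acl(v).

The *blow-up* A[I,Ω] consists of the pairs (v,β) with v∈A and β:I_v→Ω. Each α:I→Ω defines an injection

ι_α(v) = (v, α|I_v).

Give A[I,Ω] the smallest relations that make all ι_α homomorphisms.

**Lemma 7.** A[I,Ω] has a copy in M.

*Proof.* We may enlarge A to the finite set acl(A). By induction on |I|, we construct an injection f:A[I,Ω]→M such that every fι_α extends to an automorphism of M. Such an f is a copy. The case I = ∅ is trivial.

Suppose f works for I, and let u∈A∖(I∪acl(∅)). Put

S = {f(v,β) : u∉acl(v)}.

Since fι_α extends to an automorphism, acl(fι_α(v)) = fι_α(acl(v)) and acl(∅) = fι_α(acl(∅)). Hence S contains acl(∅) and the closure of each of its points. As M is disintegrated, acl(S) = S.

Let D be the rest of the image of f. Neumann's lemma gives automorphisms g_ω, for ω∈Ω, that fix S pointwise and have pairwise disjoint images g_ω(D). Define f′ on A[I∪{u},Ω] by

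- f′(v,β) = g_{β(u)} f(v, β|I_v) if u∈acl(v);
- f′(v,β) = f(v,β) otherwise.

Then f′ is injective, and f′ι_α = g_{α(u)} f ι_{α|I}. ∎

### Anchored samples

**Lemma 8.** Let T be samplable and almost free, and let e be least such that T is e-free. For n > e there is a set 𝒞ₙ of pairs (C,Z), of polynomial total size, where C is a finite structure, Z⊊C and |Z| ≤ e, such that:

(i) every member of K(T) with at most n elements has a copy in some C;

(ii) for every substructure S⊆C with |S| ≤ n, the set Z∩S is an anchor of S.

If the given sampling is computable in polynomial time, and e = 0 or T is complete, then 𝒞ₙ is computable in polynomial time.

*Proof.* Let (Pₙ) be the given sampling. By padding with isolated points, (i) survives discarding all C with fewer than n elements. This ensures Z≠C. For e = 0, take Pₙ with Z = ∅.

In general, take the samples C∈P_{n(n+1)^e}. Suppose that for some C no set Z of size at most e satisfies (ii). For each such Z choose a violating substructure S_Z. Form a tree with root ∅, in which a node Z with |Z| < e has the children Z∪{z} for z∈S_Z∖Z. It has at most (n+1)^e nodes.

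By soundness, the substructure on the union of the corresponding sets S_Z lies in K(T). So it has an anchor Z′ of size at most e. Choose a node Z⊆Z′ maximal under inclusion. Now Z′∩S_Z is an anchor of S_Z and Z∩S_Z is not. Hence some z∈(Z′∩S_Z)∖Z exists, and Z∪{z} contradicts maximality.

Finally, suppose T is complete. Fix A₀∈K(T) with a smallest anchor Z₀ of size e. Let A₁∈K(T) be its pullback with singleton fibres over Z₀ and fibres of size e+1 elsewhere. Keep those C∈P_{n+|A₁|} that contain a copy of A₁. Find one such copy by exhaustive search, and let Z be the image of Z₀. Property (i) holds because any two members of K(T) have copies in a common model.

For (ii), take an anchor Z′ of size at most e for the substructure on the union of S and the chosen copy. Each fibre of size e+1 has a point outside Z′. So some copy of A₀ meets Z′ only within Z. Minimality of Z₀ gives |Z′∩Z| ≥ e. Thus Z′ = Z, and (ii) follows. ∎

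### The construction

Let T₁ be d-unary, with equality-matching sampling (Oₙ). Apply Lemma 8 to T₂. It suffices to construct Lₙ for n > e. Let m be the largest size of a structure in 𝒞ₙ, and put

t = n·d^{2d}(2m)^{2d²} + 1.

Fix B∈O_{nt^d} and (C,Z)∈𝒞ₙ. Let q be the least prime with q ≥ max(|B|,m), and identify B with a subset of 𝔽_q. Fix a map σ:𝔽_q→C∖Z whose fibres all have size at least q/(2m).

A *hash function* is a map σ∘p:B→C∖Z, where p is a polynomial over 𝔽_q of degree less than 2d². For uniformly random p, the values at any 2d² distinct points are independent. At each point, each value in C∖Z has probability at least 1/(2m).

Call h:B→C *admissible* if it differs from a hash function at no more than d(e+1) points and takes each value in Z at most once. Let B_h be B expanded by the relations of h\*C. Let Lₙ consist of all B_h, for all B, all (C,Z) and all admissible h.

For each B and (C,Z) there are at most q^{2d²}(|B|m+1)^{d(e+1)} admissible maps. So |Lₙ| is polynomial, and Lₙ is computable in polynomial time from O_{nt^d} and 𝒞ₙ.

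**Soundness.** Consider a substructure of B_h with at most n elements. Its first reduct lies in K(T₁) by soundness of O_{nt^d}. Its second reduct lies in K(T₂) by Lemma 8(ii). Apply Lemma 5(b).

**Completeness.** Let A∈K(T₁∪T₂) with |A| ≤ n. Choose (C,Z)∈𝒞ₙ and a copy λ of the second reduct in C. Using a copy of the first reduct, identify the domain of A with a subset of a disintegrated M∈K^∞(T₁) whose point closures have size at most d. Let A′ be the substructure of M on this set. Put

F = A∩acl(λ⁻¹(Z)),  I = A∖F.

Then |F| ≤ d(e+1), the set I avoids acl(∅), and I_v = ∅ for v∈F.

By Lemma 7, A′[I,[t]] lies in K(T₁). It has at most nt^d elements, so it has a copy in some B∈O_{nt^d}. Identify its elements with their images.

Partition I into *blocks* of points with equal closure. For a block Q and v∈Q we have I_v = Q∪Q⁻, where Q⁻ is a union of blocks with strictly smaller closure. Also |Q| ≤ d and |Q⁻| ≤ d−1.

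Fix Q and β:Q⁻→[t]. For i∈[t], let βᵢ extend β by the constant value i on Q. For a random hash function h, let Yᵢ be the indicator of the event

h(v,βᵢ) = λ(v) for all v∈Q.

These t events concern pairwise disjoint sets of at most d points. So any 2d of them are independent, and E Yᵢ ≥ (2m)^{−d}.

Expand E[(∑ᵢ(Yᵢ − E Yᵢ))^{2d}]. Terms in which some index occurs exactly once vanish. The other terms have at most d distinct indices. There are at most t^d d^{2d} of them, each of absolute value at most 1. By Markov's inequality,

Pr[all Yᵢ = 0] ≤ t^d d^{2d} / (t(2m)^{−d})^{2d} = d^{2d}(2m)^{2d²} t^{−d}.

There are at most nt^{d−1} pairs (Q,β). By the choice of t, some hash function h has a successful index i for every pair.

Process the blocks in increasing order of closure size, each time choosing a successful index for the choices already made. This gives α:I→[t] with hι_α = λ on I. Redefine h on ι_α(F) so that hι_α = λ on all of A. The new map is admissible. Since λ is injective, ι_α is a copy of A in B_h. This proves Theorem 1. ∎

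## 4. Structures whose algebraicity is forced by the theory

For the converse we need structures whose algebraicity is visible to samples. In this section, a *formula* is a pp formula in which disequalities are also allowed. Copies preserve these formulas.

A formula φ(y,x̄) is *bounded* if, for some ℓ, the theory T implies that every x̄ has at most ℓ solutions y. The same bound then holds throughout K^∞(T). Call M∈K^∞(T) *tight* if, whenever w∈acl(ā), some bounded formula holds of (w,ā) in M.

The next lemma is a version of the usual construction of universal domains in positive logic [BY]. The use of algebraic closure in existentially closed structures to study universal graphs goes back to [CSS].

**Lemma 9.** Every A∈K(T) has a copy in a tight structure.

*Proof.* Start with a model of T containing a copy of A. Enumerate all sets of formulas that have finitely many free variables and finitely many parameters from this structure. For each set in turn, pass along a copy to a member of K^∞(T) that realises it, if this is possible. Take direct limits at limit stages, and repeat the whole process ω times. The resulting U∈K^∞(T) has the following property:

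(†) Any such set over U that is realised after passing along a copy U→N∈K^∞(T) is realised in U.

Write tp for the set of formulas true of a tuple. Suppose tp_U(ā)⊆tp_N(b̄), where N∈K^∞(T). By compactness, U has a copy in an elementary extension of N that sends ā to b̄. Hence (†) gives:

(‡) Every set of formulas in finitely many variables that is realised over b̄ in N is realised over ā in U.

Taking N = U, we see that tp(ā)⊆tp(b̄) implies tp(ā) = tp(b̄). We also see that equality of types in U has the back-and-forth property.

Let p(y,x̄) = tp(w,ā), and suppose that p(y,ā) has exactly ℓ < ∞ realisations in U. By (‡), no model of T contains a tuple b̄ together with ℓ+1 distinct realisations of p(y,b̄). By compactness, p contains a bounded formula.

Choose a countable elementary substructure M of U that contains the copy of A and is closed under back-and-forth witnesses. Arrange also that, for w and ā in M, if the type of w over ā has infinitely many realisations in U, then it has infinitely many in M. Tuples of equal type are then conjugate under Aut(M). So if w∈acl(ā) in M, its type over ā has finitely many realisations in U, and hence contains a bounded formula. ∎

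## 5. Small samples force finite rank

For finite subsets a,X of a structure M, put

Δ(a/X) = acl(X∪a)∖acl(X),

rk(a/X) = sup |Δ(a/X₁)∪⋯∪Δ(a/X_k)|.

The supremum is over all chains of finite sets X⊆X₁⊆⋯⊆X_k.

Let Ord_j be the theory of the Fraïssé limit of the finite sets with j linear orders <₁,…,<_j. Thus Ord₁ = Th(ℚ;<), and K(Ord_j) consists of the finite structures whose j relations are acyclic.

**Proposition 10.** Let M be tight for T. Suppose T∪Ord_j has a sampling with |Lₙ| ≤ n^c for infinitely many n. Then rk(a/∅) ≤ c|a|/j for every finite a⊆M.

The idea is that the image of a in a sample must encode an independent label for every point counted by the rank. This resembles lower bounds for labelling schemes on trees [Pe].

*Proof.* In samples, read x≠y as x<₁y ∨ y<₁x. This changes nothing in models. By distributing the disjunctions, the sampling property extends to conjunctions with disequalities under this reading.

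**Preparation.** Fix a chain X₁⊆⋯⊆X_k and a finite set W⊆⋃ᵢΔ(a/Xᵢ). We show that j|W| ≤ c|a|.

Put w∈W into Wᵢ if i is the largest index with w∉acl(Xᵢ). Then w∈acl(Xᵢ∪a). Choose a bounded formula φ_w, true of w, with parameters in Xᵢ∪a. Let ℓ be a common bound for these formulas.

Let A be a finite substructure of M containing X_k, a, W and witnesses for all φ_w. Replace each Xᵢ by A∩acl(Xᵢ), and set X₀ = ∅ and X_{k+1} = A. For 1 ≤ i ≤ k, the set Xᵢ₊₁∖Xᵢ contains Wᵢ and avoids acl(Xᵢ).

Take a large n with N := |Lₙ| ≤ n^c, and put

t = ⌈(log n)²⌉,  m = ⌊n/t^{k+1}⌋,  t₁ = mt,  t₂ = ⋯ = t_k = t.

**A random instance.** Take a rooted tree of height k in which every node of depth i−1 has tᵢ children. A node s of depth i carries fresh variables (v,s) for v∈Xᵢ₊₁∖Xᵢ. Every root-to-leaf path thus carries one variable for each element of A. Impose the diagram δ_A on each such path.

This instance has an injective solution in M. To construct it, assign automorphisms g_s to the nodes, starting with the identity at the root. For a child s′ of s at depth i, put g_{s′} = g_sγ. Here Neumann's lemma provides γ, fixing Xᵢ pointwise, such that g_{s′}(Xᵢ₊₁∖Xᵢ) avoids all values used so far. Give (v,s) the value g_s(v). Along each path, the assignment agrees with the automorphism at the leaf.

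Add variables z₀,…,z_m, constrained to increase in all j orders. To give a variable x the *label* μ∈[m]^j means to impose

z_{μ_r−1} <_r x <_r z_{μ_r}  for r = 1,…,j.

Give each variable (w,s) with w∈W an independent, uniformly random label. By Lemma 5(b), every resulting instance is satisfiable in a model of T∪Ord_j. It has at most m+1+|A|mt^k ≤ n variables.

By averaging, we can fix a sample B∈Lₙ, values for z₀,…,z_m, and a map f₁:X₁→B that together extend to a solution with probability at least N^{−(m+1+|A|)}.

**Many solutions of δ_A.** View a map f:Xᵢ→B as an assignment along the path from the root to a node s of depth i−1. Let pᵢ(f) be the probability that f extends to the variables strictly below s so as to satisfy their labels and all diagrams on paths through s. This probability does not depend on the choice of s.

For i ≤ k, let qᵢ(f) be the corresponding probability for the branch through one child of s. Different branches have disjoint variables and independent labels, so

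pᵢ(f) = qᵢ(f)^{tᵢ}.

For i ≤ k, call f *good* if qᵢ(f) ≥ 1/2. For i = k+1, call f good if it satisfies δ_A. Since (log N)/t tends to 0, the map f₁ is good for large n.

Let f be good at stage i ≤ k. For at least a quarter of the labellings μ of Wᵢ at a child, the conditional probability of success on that branch is at least 1/4. Otherwise qᵢ(f) < 1/2.

Fix such a μ, and apply the union bound to the at most N^{|A|} assignments of the child's variables. We obtain an extension f_μ:Xᵢ₊₁→B of f that satisfies μ and has

pᵢ₊₁(f_μ) ≥ 1/(4N^{|A|}).

For large n, this extension is good. If i < k, take the t-th root. If i = k, note that p_{k+1} takes only the values 0 and 1.

We thus obtain a second tree, whose nodes carry good maps. The children of a node at stage i are indexed by distinct labellings of Wᵢ. This tree has at least 4^{−k}m^{j|W|} leaves, each carrying a solution of δ_A.

**Few leaves agree on a.** Fix b:a→B. Call a node of the second tree *relevant* if some leaf at or below it restricts to b. Consider a node f at stage i and a point w∈Wᵢ.

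Suppose the relevant children of this node give w at least ℓ+1 different labels. The values of the parameters of φ_w are fixed by f and b. So B satisfies the conjunction of

- the order constraints on z₀,…,z_m;
- the formulas φ_w(y₀,x̄),…,φ_w(y_ℓ,x̄);
- constraints giving y₀,…,y_ℓ pairwise different labels.

Including existential witnesses, this conjunction has m+O(1) ≤ n variables. It is therefore satisfiable in a model. There, different labels force different elements, which contradicts the bound ℓ.

Hence a node at stage i has at most ℓ^{|Wᵢ|} relevant children, and at most ℓ^{|W|} leaves restrict to b. Summing over b gives

4^{−k} m^{j|W|} ≤ ℓ^{|W|} n^{c|a|}.

Since m = n^{1−o(1)}, we conclude that j|W| ≤ c|a|. ∎

## 6. Finite rank forces disintegration

The next statement concerns only the automorphism group. Its proof was suggested by Adler's proof of symmetry for independence relations [Ad].

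**Proposition 11.** If rk(a/∅) is finite for every finite a⊆M, then M is disintegrated.

*Proof.* We have |Δ(a/X)| ≤ rk(a/X) ≤ rk(a/∅) < ∞. We claim that

rk(a/X) = |Δ(a/X)| for all finite a and X.  (1)

This suffices. Applied to the chain ∅⊆S, it gives Δ(v/S)⊆Δ(v/∅). So acl(S∪{v}) = acl(S)∪acl(v), and we finish by induction on |S|.

Suppose (1) fails, and choose a counterexample with ρ = rk(a/X) least.

**Step 1: there is a finite B⊇X with |Δ(a/B)| = ρ.** Take a shortest chain X₁⊆⋯⊆X_k above X that attains ρ. If k = 1, we are done. Otherwise put

E = Δ(a/X₁)∩acl(X₂),  U = ⋃_{i≥2}Δ(a/Xᵢ),  Y = X₁∪E.

The sets E and U are disjoint, and Δ(a/X₁)∖E⊆U. So ρ = |E|+|U|, and E≠∅ by minimality of k.

Since acl(Y)⊆acl(X₁∪a)∩acl(X₂), we have acl(Y) = acl(X₁)∪E. Therefore

|Δ(a/X₁)| = |E| + |Δ(a/Y)|.

The chain (Xᵢ∪E)_{i≥2} shows that rk(a/Y) ≥ |U|. Prepending X₁ to any chain above Y shows that rk(a/Y) ≤ ρ−|E|. Thus rk(a/Y) = ρ−|E| < ρ. By minimality of ρ, equation (1) holds for (a,Y). Hence |Δ(a/X₁)| = ρ, and we take B = X₁.

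**Step 2: rk(B/∅) is infinite.** Put D = Δ(a/B). Since |D| > |Δ(a/X)| and D avoids acl(X), there is some w∈D∖acl(X∪a).

Fix any r ≥ 1. Recursively choose automorphisms g₁,…,g_r fixing B pointwise. Write

aᵢ = gᵢ(a),  Dᵢ = gᵢ(D),  wᵢ = gᵢ(w),  Zᵢ = B∪a₁∪⋯∪aᵢ₋₁.

We require that Dᵢ∩acl(Zᵢ) = ∅. Neumann's lemma allows this, because acl(Zᵢ)∖acl(B) is finite and every conjugate of D over B avoids acl(B). For i < l we have Dᵢ⊆acl(Z_l). So the sets Dᵢ are pairwise disjoint, and the points wᵢ are distinct.

We have D_l⊆Δ(a_l/Z_l), and |D_l| = ρ = rk(a_l/X). If X⊆Y⊆Z_l, the two-term chain Y⊆Z_l therefore shows that

Δ(a_l/Y)⊆D_l.  (2)

Put Yᵢ = X∪aᵢ∪⋯∪a_r. Starting from X∪aᵢ, add aᵢ₊₁,…,a_r in this order and apply (2) at each step. This gives

acl(Yᵢ) ⊆ acl(X∪aᵢ) ∪ Dᵢ₊₁ ∪ ⋯ ∪ D_r.

Hence wᵢ∉acl(Yᵢ). But wᵢ∈acl(B∪aᵢ), so wᵢ∈Δ(B/Yᵢ). The chain Y_r⊆⋯⊆Y₁ now shows that rk(B/∅) ≥ r. Since r was arbitrary, this contradicts the hypothesis. ∎

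## 7. Proofs of Theorem 2 and Corollary 3

We first check that T\* satisfies the hypotheses of [BG]. By back-and-forth, the structure defining T\* has acl(S) = S for all finite S. So it has no pp-algebraicity. This property is expressed by a first-order scheme, and hence holds in all models of T\*.

For a sample, take n² increasing rationals whose levels run through 0,…,n−1 repeatedly. Soundness is clear. Given at most n rationals, compress their occupied levels, in order, to an initial segment. Send the i-th smallest rational to the point of its new level in the i-th run. This is a copy, which proves completeness. So T\* is samplable.

**Lemma 12.** Suppose T∪T\* has a sampling with |Lₙ| ≤ n^c for all large n. Then every tight structure M for T is disintegrated and satisfies |acl(∅)| ≤ c and |acl(v)| ≤ 2c for all v.

*Proof.* By Lemma 5(b), the appropriate reducts of the samples form a sampling for T∪Ord₁. Propositions 10 and 11 show that M is disintegrated and that |acl(v)∖acl(∅)| ≤ c.

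Let w₁,…,w_k∈acl(∅) be distinct. Choose bounded formulas φᵢ(y) true of wᵢ, with common bound ℓ. Read disequalities in samples through the order, as before. Level r is defined by a pp formula lev_r(y) with r+1 variables.

For each μ∈[m]^k, the formula

⋀ᵢ (φᵢ(yᵢ) ∧ lev_{μᵢ}(yᵢ))

is satisfiable in a model of T∪T\*, by Lemma 5(b). For a sufficiently large integer κ independent of m, it is therefore satisfiable in a member of L_{κm}.

In any one such sample, φᵢ(y)∧lev_r(y) is satisfiable for at most ℓ values r∈[m]. Otherwise the conjunction of ℓ+1 of these formulas, on disjoint variables, would be satisfiable in a model, where different levels are disjoint.

So each sample serves at most ℓ^k vectors μ. Hence (m/ℓ)^k ≤ (κm)^c for all large m, and k ≤ c. ∎

**Proof of Theorem 2(A).** The implication (1)⇒(2) follows from Theorem 1 and Lemma 6. For (2)⇒(3), take T′ = T\*. The implication (3)⇒(1) follows from Lemmas 9 and 12. ∎

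**Proof of Theorem 2(B).** The implication (1)⇒(2) is Theorem 1.

For (2)⇒(3), we show that Mat∪T\* is samplable and boundedly unary. The theory Mat is 2-unary, and a matching with n edges is an equality-matching sample for it. So Mat∪T\* is samplable by Theorem 1.

Let T\*\* be a copy of T\* in a fresh signature. The union T\*∪T\*\* is samplable by Theorem 1, and it is 0-free by Lemmas 5(b) and 6. Thus Mat∪T\*∪T\*\* is samplable. Part (A) now shows that Mat∪T\* is boundedly unary.

For (3)⇒(1), suppose the sampling has size at most n^c for large n. Lemma 12 applies to T∪Mat and, by taking reducts, to T. Let M be tight for T. It is disintegrated and has |acl(∅)| ≤ c. By Lemma 9, it suffices to show that acl(v)⊆{v}∪acl(∅) for every v∈M.

Suppose instead that u∈acl(v)∖({v}∪acl(∅)). Then v∉acl(∅) as well. Fix a bounded formula φ true of (u,v), and an integer k > c. By Neumann's lemma, there are k pairwise disjoint conjugates (uᵢ,vᵢ) of (u,v).

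Take a finite substructure containing these pairs and witnesses for all φ(uᵢ,vᵢ). Add the matching edges {uᵢ,vᵢ₊₁} for i < k. The result lies in K(T∪Mat), so it has a copy in a tight structure for T∪Mat. There uᵢ∈acl(vᵢ) because φ is bounded, and vᵢ₊₁∈acl(uᵢ) because of the matching. Thus |acl(v₁)| ≥ 2k > 2c, contradicting Lemma 12. ∎

**Proof of Corollary 3.** We use the following theorem [Bo]. Every ω-categorical structure is homomorphically equivalent to a model-complete core, unique up to isomorphism. The core is finite or ω-categorical, its endomorphisms are embeddings, and all its orbits of tuples are pp-definable.

Let ℭ be this core for (𝔄,≠). A composite homomorphism ℭ→(𝔄,≠)→ℭ is an embedding. It follows that ≠ denotes actual inequality in ℭ, and that both homomorphisms are injective. Forgetting the symbol ≠, we have ℭ∈K^∞(T), and every member of K(T) has a copy in ℭ.

If w∈acl(ā) in ℭ, the formula defining the orbit of (w,ā) has boundedly many solutions over each parameter tuple in ℭ. The same bound holds in every member of K(T), and hence in every model of T. So ℭ is tight.

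Now (2)⇒(4) is immediate, and (4)⇒(5) follows from Propositions 10 and 11. Finally, ω-categoricity bounds |acl(v)| uniformly in ℭ, so (5)⇒(1). ∎

## 8. The product bound and examples

**Proof of Theorem 4.** If T₁ is 0-free, pull back each B∈Oₙ and C∈Pₙ along the two projections from B×C. This is the construction of [BG]. It is sound by Lemmas 5 and 6, and pairing two copies proves completeness.

Now suppose that the samples for T₁ lie in K(T₁). After adding tuples if necessary, each B∈Oₙ is a substructure of a disintegrated M∈K^∞(T₁) whose point closures have size at most d. Put F = B∩acl(∅) and I = B∖F.

For each C∈Pₙ and each γ:F→C, expand the blow-up B[I,C] by the relations of h\*C, where

h(v,β) = β(v) for v∈I,  h(v,∅) = γ(v) for v∈F.

These samples are sound by Lemmas 5–7. For completeness, take copies f and λ of the two reducts of A in B and C. Extend λf⁻¹ to a map B→C, with restrictions α to I and γ to F. Then ι_αf is a copy of A in the corresponding sample.

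Since |F|+|I_v| ≤ d, the samples arising from B and C have total size at most |B||C|^d. Summing gives the upper bound.

For the lower bound, let J_d have domain ℚ×[d] and the following relations:

- the lexicographic order;
- the relation linking (q,i) to (q,i+1) for i < d;
- the ternary relation x = min(y,z).

The closure of a finite set is the union of the blocks {q}×[d] that it meets. Thus Th(J_d) is d-unary. Paths within blocks give bounded formulas, so J_d is tight. The substructures [n]×[d] form an equality-matching sampling.

The theory Ord_j is 0-free. The sets [n]^j, with x<_r y if and only if x_r<y_r, form an equality-matching sampling for it. Since rk(v/∅) ≥ d in J_d, Proposition 10 shows that every sampling for Th(J_d)∪Ord_j has size at least n^{jd−o(1)}. ∎

**A tractable combination.** Let T₂ be the theory of a partition into finitely many infinite named parts. The samples that Theorem 1 produces for Th(J_d)∪T₂ are samples of J_d expanded by unary relations. They are therefore preserved by the minimum operations of all arities.

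A polynomial-time sampling whose samples have totally symmetric polymorphisms of all arities gives a polynomial-time algorithm [BG, Corollary 4.5]. Hence CSP(Th(J_d)∪T₂) is in P. This extends the robot scheduling example of [BG] to jobs with d uninterrupted stages.

For d ≥ 2, the theory Th(J_d) has pp-algebraicity, so the combination theorem of [BG] does not apply. The convexity condition of Nelson and Oppen also fails, because x = min(y,z) implies x=y ∨ x=z but implies neither disjunct.

**Small point closures do not suffice.** Consider the disjoint union of ℕ and ℕ², with the graphs of the two projections. It is ω-categorical, and the substructures on [2n]∪[2n]² show that its theory is samplable. The closure of a finite set is V∪V², where V is the set of numbers occurring in it. So point closures have size at most 6, and the structure is tight but not disintegrated. By Propositions 10 and 11, the union of its theory with Th(ℚ;<) has no polynomial sampling.
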